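\documentclass{amsart}

\usepackage[pdfborder={0 0 0}, unicode=true]{hyperref}
\usepackage{esint,amssymb,mathtools,amsthm,tikz}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prp}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand\R{\mathbb{R}}
\newcommand\Reg{\mathcal{R}}
\newcommand\W{\mathcal{W}}
\newcommand\1{\mathbf{1}}

\title[The range of the Besov Dirichlet problem]{Sharp dependence on the coefficients of the range of well posedness for the Dirichlet problem with Besov data}
\author{Claude}
\date{Autonomous unpublished manuscript}
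\subjclass[2020]{35J25, 35J57, 31B15, 46E35}
\keywords{Dirichlet problem, Besov spaces, Ahlfors regular, large perturbations, elliptic systems, elliptic measure}

\begin{document}

\begin{abstract}
In domains with Ahlfors regular boundary of any dimension, we show that an arbitrary bounded elliptic change of a real symmetric operator preserves an explicit affine copy of the range of Besov spaces in which the Dirichlet problem is well posed. The copy depends only on the relative ellipticity constant, its size is optimal, and the new operator may be a complex system.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The subject of this paper is the boundary value problem
\begin{equation}\label{eqn:problem}
\left\{\begin{aligned}
Lu=-\Div(A\nabla u)&=-\Div(wH)&&\text{in }\Omega,\\
u&=f&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
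Here $\Omega\subset\R^n$ has $d$-Ahlfors regular boundary, $0<d<n$, and the measurable coefficients $A$ are elliptic with respect to the weight
\begin{equation*}
w=\delta^{d+1-n},\qquad \delta=\dist(\,\cdot\,,\partial\Omega).
\end{equation*}
If $d=n-1$, this is ordinary uniform ellipticity. One wants to know for which $s$ and $p$ the problem has a unique solution with
\begin{multline}\label{eqn:estimate}
\int_\Omega\biggl(\fint_{B(x,\delta(x)/2)}|\nabla u|^2\biggr)^{p/2}\delta(x)^{d-n+p-ps}\,dx
\\\leq C\|f\|_{\dot B^{s,p}_p(\partial\Omega)}^p
+C\int_\Omega\biggl(\fint_{B(x,\delta(x)/2)}|H|^2\biggr)^{p/2}\delta(x)^{d-n+p-ps}\,dx.
\end{multline}

For the Laplacian in Lipschitz domains the answer is the hexagon of Jerison and Kenig \cite{JerK95}. Coefficients close to VMO were treated in \cite{MazMS10}, and coefficients independent of a transverse direction in \cite{BarM16}. Recently Barton, Mayboroda and Pacati \cite{BarMP26a,BarMP26b} removed all smoothness assumptions. They showed that for real equations the problem is well posed for $(s,1/p)$ in a pentagon around the diagonal $s=1/p$, and in a larger polygon if the $L^q$-Dirichlet problem is solvable. The width of the pentagon is governed by the boundary De Giorgi--Nash exponent, which is not explicit. Their method uses the maximum principle and does not apply to complex equations or to systems.

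Suppose that the range is known for one operator $L_0$ in~$\Omega$. What follows for the other operators in the same domain? At $s=0$ nothing does: solvability in $L^q$ for some $q$ survives perturbations that satisfy a Carleson condition \cite{FefKP91}, but not perturbations that are merely small in $L^\infty$ \cite{CafFK81,ModM81}. For $0<s<1$, small perturbations in $L^\infty$ are allowed \cite{Bar16b}. The required smallness depends on the norm of the solution operator of~$L_0$, and hence on all the constants of the domain.

We give an optimal answer to this question, with no smallness assumption. Let $\Reg(L)$ be the set of points $(s,1/p)\in(0,1)^2$ at which~\eqref{eqn:estimate} holds, with $f=0$, for the Lax--Milgram solutions (Definition~\ref{dfn:region}). We compare $L$ with a scalar operator $L_0=-\Div A_0\nabla$ with real symmetric coefficients by means of the condition
\begin{equation}\label{eqn:k}
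|A_0^{-1/2}(A-A_0)\xi|\leq k\,|A_0^{-1/2}(A+A_0)\xi|\qquad\text{a.e.\ in $\Omega$, for all }\xi.
\end{equation}
Every pair of operators satisfies~\eqref{eqn:k} for some $k\in(0,1)$. If $A$ is symmetric, the condition says that
\begin{equation}\label{eqn:K}
K^{-1}A_0\leq A\leq KA_0,\qquad K=\frac{1+k}{1-k}.
\end{equation}
We allow $u$ to take values in $\R^m$. Complex equations and systems are included by separating real and imaginary parts.

\begin{thm}\label{thm:transfer}
Let $\Omega\subset\R^n$ be a domain with $d$-Ahlfors regular boundary that satisfies the assumptions of \cite{BarMP26b} \textup{(}see Definition~\ref{dfn:domain}\textup{)}. Let $L_0$ be a real symmetric scalar operator and let $L$ be a system of $m\geq1$ equations, both elliptic in the sense of~\eqref{eqn:elliptic}. Suppose that~\eqref{eqn:k} holds with $0<k<1$. Let $0<a<b<1$ satisfy
\begin{equation}\label{eqn:cross}
\frac{b(1-a)}{a(1-b)}<\frac1{k^2}.
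\end{equation}
If $m>1$, suppose also that $a\leq 1/2\leq b$.

If $(s_0,1/p_0)\in\Reg(L_0)$ and
\begin{equation}\label{eqn:sp}
s=a+(b-a)s_0,\qquad \frac1p=a+\frac{b-a}{p_0},
\end{equation}
then $(s,1/p)\in\Reg(L)$. Furthermore, whenever the right-hand side of~\eqref{eqn:estimate} is finite, the problem~\eqref{eqn:problem} has a unique solution for which the left-hand side is finite, and this solution satisfies~\eqref{eqn:estimate}.
\end{thm}

Thus $\Reg(L)$ contains a copy of $\Reg(L_0)$ in each admissible square $[a,b]^2$; see Figure~\ref{fig:regions}. The squares do not depend on $n$, $d$, $\Omega$, $L_0$, or the constant in the estimate for~$L_0$. In particular, taking $a+b=1$, we see that $\Reg(L)$ contains the image of $\Reg(L_0)$ under every homothety with center $(1/2,1/2)$ and ratio less than $1/K$.

\begin{figure}
\begin{tikzpicture}[scale=3.2]
\begin{scope}
\fill[black!20] (0,0)--(0.5,0)--(1,0.5)--(1,1)--(0.5,1)--(0,0.5)--cycle;
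\fill[black!75] (0.12,0.12)--(0.31,0.12)--(0.5,0.31)--(0.5,0.5)--(0.31,0.5)--(0.12,0.31)--cycle;
\draw[dashed] (0.12,0.12) rectangle (0.5,0.5);
\draw[->] (-0.1,0)--(1.2,0) node[below] {$s$};
\draw[->] (0,-0.1)--(0,1.2) node[left] {$1/p$};
\node[below] at (0.12,0) {$\vphantom{b}a$};
\node[below] at (0.5,0) {$b$};
\node at (0.72,0.75) {$\Reg(L_0)$};
\node[above] at (1,1) {$(1,1)$};
\end{scope}
\begin{scope}[shift={(1.8,0)}]
\fill[black!75] plot[domain=0:1,samples=80,variable=\t] ({9*\t/(1+8*\t)},{\t})
-- plot[domain=1:0,samples=80,variable=\t] ({\t/(9-8*\t)},{\t}) -- cycle;
\draw[dashed] (1,0)--(1,1)--(0,1);
\draw[->] (-0.1,0)--(1.2,0) node[below] {$s$};
\draw[->] (0,-0.1)--(0,1.2) node[left] {$1/p$};
\node[above] at (1,1) {$(1,1)$};
\end{scope}
\end{tikzpicture}
\caption{On the left, a region $\Reg(L_0)$ and one of the copies of it that Theorem~\ref{thm:transfer} places in $\Reg(L)$. On the right, the region~\eqref{eqn:lens}. In both pictures $k=1/3$.}
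\label{fig:regions}
\end{figure}

We call $L_0$ a \emph{model operator} if the equation $L_0D=0$ has a solution with $D\approx\delta$ in~$\Omega$. The Laplacian in a half-space is one example. If $d<n-2$, the complement of every unbounded $d$-Ahlfors regular set carries an explicit model operator, found by David, Engelstein and Mayboroda \cite{DavEM21} and recalled in~\eqref{eqn:magic}. For such $d$, the next theorem therefore applies to every domain and every operator considered in \cite{BarMP26b}.

\begin{thm}\label{thm:lens}
Let $\Omega$, $L_0$, $L$ and $k$ be as in Theorem~\ref{thm:transfer}, and suppose that $L_0$ is a model operator. Let $0<s<1$ and $1<p<\infty$ satisfy
\begin{equation}\label{eqn:lens}
k^2<\frac{s(p-1)}{1-s}<\frac1{k^2}.
\end{equation}
If $m>1$, suppose also that $s$ and $1/p$ lie in $\bigl(\frac{k^2}{1+k^2},\frac1{1+k^2}\bigr)$. Then the conclusions of Theorem~\ref{thm:transfer} hold at $(s,1/p)$.

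If $m=1$ and $k^2<d<k^{-2}$, then $L$ and $L^*$ satisfy the boundary De Giorgi--Nash estimate~\eqref{eqn:DGN} with every positive exponent less than
\begin{equation}\label{eqn:alpha}
\alpha(d,k)=\frac{(1-k\sqrt d)^2}{1-k^2}.
\end{equation}
\end{thm}

The second statement supplies an explicit exponent in \cite[Theorem~1.5]{BarMP26b}, and so also gives an explicit range for $p\leq1$ and $p=\infty$. For $d=1$ we have $\alpha(1,k)=1/K$, the classical H\"older exponent of $K$-quasiconformal maps. Both theorems are optimal, apart from the endpoint cases.

\begin{thm}\label{thm:sharp}
Let $0<k<1$. In each of the following cases there exist a domain $\Omega$ as in Theorem~\ref{thm:transfer}, a model operator $L_0$, and a real symmetric scalar operator $L$ satisfying~\eqref{eqn:K}, with the stated property.
\begin{enumerate}
\item[(i)] If $(s,1/p)\in(0,1)^2$ lies outside the closure of the region~\eqref{eqn:lens}, we may arrange that $(s,1/p)\notin\Reg(L)$.
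\item[(ii)] If $k^2<d<k^{-2}$ and $\alpha>\alpha(d,k)$, we may arrange that $\partial\Omega$ has dimension $d$ and that~\eqref{eqn:DGN} fails with exponent~$\alpha$.
\end{enumerate}
In particular, the number $1/k^2$ in~\eqref{eqn:cross} cannot be increased.
\end{thm}

Although solvability in $L^q$ may be lost in passing from $L_0$ to~$L$, Theorem~\ref{thm:transfer} limits how singular the elliptic measure of $L$ can become.

\begin{cor}\label{cor:dimension}
Let $\Omega$, $L_0$, $L$ and $k$ be as in Theorem~\ref{thm:transfer}, with $m=1$. Suppose that the $L^q$-Dirichlet problem for $L_0$ is well posed in the sense of \cite[Theorem~1.12]{BarMP26b}, where $1<q<\infty$. Then the elliptic measure of $L$ vanishes on every Borel set of Hausdorff dimension less than
\begin{equation*}
d-\frac{qk^2}{1+(q-1)k^2}.
\end{equation*}
If instead $L_0$ is a model operator, the same is true with $q=1$.
\end{cor}

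For example, by Dahlberg's theorem \cite{Dah77} we may take $q=2$ if $L_0=-\Delta$ and $\Omega$ is a Lipschitz domain. The bound is then $n-1-2k^2/(1+k^2)$, whatever the Lipschitz constant.

The closest precedents for these results lie in planar quasiconformal theory. Following Astala's theorem \cite{Ast94}, Prause and Smirnov \cite{Pra07,Smi10,PraS11} estimated the distortion of dimension under quasisymmetric maps of the line. When $L_0$ is the Laplacian in a half-plane, the bound $1-k^2$ of Corollary~\ref{cor:dimension} is theirs. Applications of quasiconformal maps to elliptic measure in other planar domains may be found in \cite{Gui24}. These arguments rely on holomorphic motions. We stress that Theorem~\ref{thm:sharp} concerns pairs $(L_0,L)$. We do not claim that the region~\eqref{eqn:lens} is optimal when $L_0$ is required to be the Laplacian (compare \cite{Ivr15}), or that Corollary~\ref{cor:dimension} is sharp.

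Our main tool is an estimate for solutions of $L$ in which the weight is a negative power of an arbitrary positive supersolution of~$L_0$. It comes from a Picone inequality that involves both operators. For a single operator, this use of supersolutions is classical; see \cite{Anc86,AllH98}. The extra condition for systems is of the same kind as $p$-ellipticity \cite{CiaM05,CarD20}. We then choose the supersolution according to the data, an idea taken from the extrapolation theory of Rubio de Francia \cite{Rub84}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes the setting and relates $\Reg(L)$ to well posedness. The weighted estimate is proven in Section~\ref{sec:weighted}. From it we derive Theorems~\ref{thm:transfer} and~\ref{thm:lens} and Corollary~\ref{cor:dimension} in Section~\ref{sec:proofs}. Section~\ref{sec:sharp} contains the examples needed for Theorem~\ref{thm:sharp}.

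\section{Definitions and Preliminaries}\label{sec:prelim}

We write $P\lesssim P'$ if $P\leq CP'$, where $C$ may depend on the domain, the operators and the exponents, but not on the functions or cubes involved. We write $P\approx P'$ if $P\lesssim P'\lesssim P$.

\subsection{Domains and operators}

Let $\sigma$ be $d$-dimensional Hausdorff measure restricted to~$\partial\Omega$.

\begin{defn}\label{dfn:domain}
Throughout, $\Omega\subset\R^n$, $n\geq2$, is open and connected and has unbounded complement. Its boundary is $d$-Ahlfors regular, that is, $\sigma(B(\xi,r))\approx r^d$ for $\xi\in\partial\Omega$ and $0<r\leq\diam\partial\Omega$. If $d=n-1$ we assume the weak local John condition, and if $d>n-1$ we assume the interior corkscrew and Harnack chain conditions.
\end{defn}

In such a domain $\delta\leq\diam\partial\Omega$. As explained in \cite[Section~2.1]{BarMP26b}, the weak local John condition then holds for every value of~$d$. We use it in the following form. There is a $c>0$ such that each $y\in\Omega$ has a set $F_y\subset\partial\Omega$ with $\sigma(F_y)\geq c\,\delta(y)^d$, every point of which is joined to $y$ by a path $\zeta$, parameterized by arc length, with
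\begin{equation}\label{eqn:carrot}
\zeta(0)\in F_y,\qquad \zeta(T)=y,\qquad \zeta(t)\in\Omega\text{ and }\delta(\zeta(t))\geq ct\quad\text{for }0<t\leq T.
\end{equation}

We regard $\nabla u$ as an $n\times m$ matrix. The coefficients $A(x)$ are linear maps of $\R^{n\times m}$ such that, for some $\Lambda\geq1$,
\begin{equation}\label{eqn:elliptic}
A(x)\xi\cdot\xi\geq\Lambda^{-1}w(x)|\xi|^2,\qquad |A(x)\xi|\leq\Lambda w(x)|\xi|.
\end{equation}
The operator $L^*$ has the transposed coefficients. In~\eqref{eqn:k}, the matrix $A_0$ acts on each column of~$\xi$. If $\widetilde A=A_0^{-1/2}AA_0^{-1/2}$, then~\eqref{eqn:k} says that $\|(\widetilde A-I)(\widetilde A+I)^{-1}\|\leq k$. Hence it holds for $L^*$ whenever it holds for~$L$.

Boundary values are understood as in \cite{BarMP26b}: $\Tr u(\xi)=U$ if
\begin{equation*}
\lim_{r\to0^+}r^{-n}\int_{B(\xi,r)\cap\Omega}|u-U|=0,
\end{equation*}
and $u=f$ on $\partial\Omega$ means that $\Tr u=f$ $\sigma$-almost everywhere.

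Let $m=1$, $\xi\in\partial\Omega$ and $0<r<\diam\partial\Omega$. Suppose that $Lu=0$ in $B(\xi,2r)\cap\Omega$, that $w|\nabla u|^2$ is integrable there, and that $u=0$ on $B(\xi,2r)\cap\partial\Omega$. By \cite[Section~2.1]{BarMP26b}, $u$ is bounded in $B(\xi,r/2)\cap\Omega$. The boundary De Giorgi--Nash estimate with exponent $\alpha$ is the statement that, for all such $\xi$, $r$ and~$u$,
\begin{equation}\label{eqn:DGN}
|u(x)|\lesssim\Bigl(\frac{\delta(x)}r\Bigr)^\alpha\sup_{B(\xi,r/2)\cap\Omega}|u|,\qquad x\in B(\xi,r/8)\cap\Omega.
\end{equation}

\subsection{Whitney cubes and function spaces}

The letters $Q$ and $R$ denote the dyadic Whitney cubes of~$\Omega$, chosen as in \cite{BarMP26b}. Thus $2Q\subset\Omega$, $\delta\approx\ell(Q)$ on $2Q$, and $2Q$ meets a bounded number of Whitney cubes. By Ahlfors regularity, if $\xi\in\partial\Omega$ and $r,\varepsilon>0$, then
\begin{equation}\label{eqn:count}
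\sum_{Q\cap B(\xi,r)\neq\emptyset}\ell(Q)^{d+\varepsilon}\leq C_\varepsilon r^{d+\varepsilon}.
\end{equation}
From now on $0<s<1$ and $1<p<\infty$. Define
\begin{equation*}
|F|_Q=\biggl(\fint_Q|F|^2\biggr)^{1/2},\qquad
\|F\|_{s,p}=\biggl(\sum_Q|F|_Q^p\,\ell(Q)^{d-ps}\biggr)^{1/p},
\end{equation*}
and let $F^\sharp=\sum_Q\1_Q\esssup_Q|F|$. Replacing $|F|_Q$ by $|F|_{2Q}$ gives an equivalent norm. By \cite[Section~2.5]{BarMP26b}, the left-hand side of~\eqref{eqn:estimate} is comparable to $\|\delta\nabla u\|_{s,p}^p$.

Let $d\kappa=\delta^{-2}w\,dx$, so that $\kappa(Q)\approx\ell(Q)^{d-1}$. The norm $\|\cdot\|_{1/2,2}$ is equivalent to that of $L^2(\kappa)$. The norms $\|\cdot\|_{s,p}$ and $\|\cdot\|_{1-s,p'}$ are dual, up to constants, with respect to the pairing $\int F\cdot G\,d\kappa$.

The Besov seminorm is given by
\begin{equation*}
\|f\|_{\dot B^{s,p}_p(\partial\Omega)}^p=\int_{\partial\Omega}\int_{\partial\Omega}\frac{|f(x)-f(y)|^p}{|x-y|^{d+ps}}\,d\sigma(x)\,d\sigma(y).
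\end{equation*}
The extension operator $E$ constructed in \cite[Section~3]{BarMP26b} satisfies
\begin{equation}\label{eqn:extension}
\Tr Ef=f\quad\sigma\text{-a.e.},\qquad\|\delta\nabla Ef\|_{s,p}\lesssim\|f\|_{\dot B^{s,p}_p(\partial\Omega)}.
\end{equation}

Functions with zero trace are studied in \cite{BarMP26a}. We include a proof of the Hardy inequality in the form that we need.

\begin{lem}\label{lem:Hardy}
Let $u\in W^{1,2}_{loc}(\Omega)$ and $\|\delta\nabla u\|_{s,p}<\infty$. Then $u=0$ on $\partial\Omega$ if and only if $\|u\|_{s,p}<\infty$. In this case $\|u\|_{s,p}\lesssim\|\delta\nabla u\|_{s,p}$.
\end{lem}

\begin{proof}
Suppose that $\|u\|_{s,p}<\infty$. Let $\mu$ be the finite measure with mass $|u|_Q^p\ell(Q)^{d-ps}$ at the center of each~$Q$. Because $(n+s-d/p)p'>d$, H\"older's inequality and~\eqref{eqn:count} give
\begin{equation*}
r^{-n}\int_{B(\xi,r)\cap\Omega}|u|\lesssim r^s\biggl(\frac{\mu(B(\xi,Cr))}{r^d}\biggr)^{1/p}.
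\end{equation*}
By the Vitali covering lemma, the quotient is bounded in $r$ for $\sigma$-almost every~$\xi$. Thus $u=0$ on~$\partial\Omega$.

Conversely, suppose that $u=0$ on $\partial\Omega$, and put $g_R=\ell(R)|\nabla u|_{2R}$. Let $y$ be the center of~$Q$, let $x\in F_y$ satisfy $\Tr u(x)=0$, and let $\zeta$ be the path~\eqref{eqn:carrot} from $x$ to~$y$. If $\zeta(t)\in R$, then $\dist(x,R)\leq t\approx\ell(R)\lesssim\ell(Q)$, and $B(\zeta(t),c't)\subset2R$ for a small constant~$c'$. Let $\psi(t)$ be the mean of $u$ over this ball. Then $\psi(0^+)=0$, and $|\psi'(t)|\lesssim|\nabla u|_{2R}$ when $\zeta(t)\in R$. Integrating in $t$ and using the Poincar\'e inequality in $2Q$, we obtain
\begin{equation*}
|u|_Q\lesssim\sum_{R:\,\dist(x,R)\lesssim\ell(R)\lesssim\ell(Q)}g_R.
\end{equation*}
Averaging over $x\in F_y$ gives
\begin{equation*}
|u|_Q\lesssim\sum_{R\subset CQ}\Bigl(\frac{\ell(R)}{\ell(Q)}\Bigr)^dg_R.
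\end{equation*}
By H\"older's inequality and~\eqref{eqn:count} with $\varepsilon=s$,
\begin{equation*}
|u|_Q^p\,\ell(Q)^{d-ps}\lesssim\sum_{R\subset CQ}\Bigl(\frac{\ell(R)}{\ell(Q)}\Bigr)^sg_R^p\,\ell(R)^{d-ps}.
\end{equation*}
For fixed $R$ there are boundedly many cubes $Q$ of each size with $R\subset CQ$, and all of them satisfy $\ell(Q)\gtrsim\ell(R)$. We may therefore sum in~$Q$.
\end{proof}

Let $\W^{s,p}$ be the space of all $u\in W^{1,2}_{loc}(\Omega)$ for which the norm $\|u\|_{s,p}+\|\delta\nabla u\|_{s,p}$ is finite. Let $\{\varphi_Q\}$ be a Whitney partition of unity, with $\varphi_Q$ supported in~$2Q$. If $u\in\W^{s,p}$, then $\sum_Q\varphi_Qu$ converges to $u$ in norm, and so $C^\infty_0(\Omega)$ is dense in~$\W^{s,p}$.

We write $\W=\W^{1/2,2}$. This space is preserved by composition with Lipschitz maps that vanish at the origin. By Lemma~\ref{lem:Hardy},
\begin{equation}\label{eqn:Hardy}
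\int_\Omega|u|^2\,d\kappa\lesssim\int_\Omega w|\nabla u|^2\qquad\text{for all }u\in\W.
\end{equation}
If $\delta H$ and $F$ lie in $L^2(\kappa)$, the Lax--Milgram lemma thus provides a unique $u\in\W$ with
\begin{equation}\label{eqn:energy}
Lu=-\Div(wH)+\delta^{-2}wF.
\end{equation}
We call $u$ the energy solution. When $F$ is not mentioned, it is zero.

\subsection{The region of well posedness}

\begin{defn}\label{dfn:region}
A \emph{test field} is a bounded measurable $H:\Omega\to\R^{n\times m}$ with compact support. We say that $(s,1/p)\in\Reg(L)$ if $\|\delta\nabla u\|_{s,p}\lesssim\|\delta H\|_{s,p}$ whenever $H$ is a test field and $u$ is the corresponding energy solution.
\end{defn}

\begin{lem}\label{lem:region}
The set $\Reg(L)$ is convex. If $(s,1/p)\in\Reg(L)$, then the following hold.
\begin{enumerate}
\item[(a)] $(1-s,1/p')\in\Reg(L^*)$.
\item[(b)] Every energy solution of~\eqref{eqn:energy} satisfies
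\begin{equation*}
\|u\|_{s,p}+\|\delta\nabla u\|_{s,p}\lesssim\|\delta H\|_{s,p}+\|F\|_{s,p}.
\end{equation*}
\item[(c)] The problem~\eqref{eqn:problem} is well posed in the sense of Theorem~\ref{thm:transfer}.
\end{enumerate}
\end{lem}

\begin{proof}
Convexity follows from complex interpolation of weighted $\ell^p(L^2)$ spaces. Let $G$ be a test field and let $v$ be the energy solution of $L^*v=-\Div(wG)$. If $u$ is the energy solution of~\eqref{eqn:energy}, then
\begin{equation}\label{eqn:duality}
\int_\Omega wG\cdot\nabla u=\int_\Omega A\nabla u\cdot\nabla v=\int_\Omega wH\cdot\nabla v+\int_\Omega F\cdot v\,d\kappa.
\end{equation}
Taking $F=0$ proves~(a). By (a) and Lemma~\ref{lem:Hardy}, the norm of $v$ in $\W^{1-s,p'}$ is at most $C\|\delta G\|_{1-s,p'}$. Now~\eqref{eqn:duality} bounds $\|\delta\nabla u\|_{s,p}$, and Lemma~\ref{lem:Hardy} bounds $\|u\|_{s,p}$. This is~(b).

For~(c), first let $f=0$ and approximate $H$ by test fields. By~(b), the energy solutions converge in~$\W^{s,p}$, and the limit has zero trace by Lemma~\ref{lem:Hardy}. For general~$f$, add $Ef$ to the solution with data $H-w^{-1}A\nabla Ef$ and use~\eqref{eqn:extension}.

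Finally, the difference $u$ of two solutions lies in $\W^{s,p}$ and satisfies $Lu=0$. Approximating $u$ by smooth compactly supported functions shows that $\int A\nabla u\cdot\nabla v=\int wG\cdot\nabla u$. Approximating $v$ instead shows that this integral is zero. As $G$ is arbitrary, $u=0$.
\end{proof}

The following converse allows us to use the results of \cite{BarMP26b}.

\begin{lem}\label{lem:compatible}
Let $I\subset(0,1)^2$ be an open line segment containing $(1/2,1/2)$. If the problem~\eqref{eqn:problem} with $f=0$ is well posed at every point of~$I$, then $I\subset\Reg(L)$.
\end{lem}

\begin{proof}
The maps $u\mapsto(\varphi_Qu)_Q$ and $(u_Q)_Q\mapsto\sum_Qu_Q$ make $\W^{s,p}$ a retract of a weighted $\ell^p$ sum of the spaces $W^{1,2}_0(2Q)$. Thus the spaces $\W^{s,p}$ are reflexive, and they and their duals form complex interpolation scales. By Lemma~\ref{lem:Hardy} and the Hahn--Banach theorem, every element of $(\W^{1-s,p'})^*$ has the form $-\Div(wH)$ with $\|\delta H\|_{s,p}<\infty$. Hence $L:\W^{s,p}\to(\W^{1-s,p'})^*$ is an isomorphism at every point of~$I$.

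If an operator between two complex interpolation scales is invertible on an open interval of parameters, then its inverses agree on the intersections of the target spaces \cite[Theorem~8.1]{KalMM07}. At $(1/2,1/2)$ the inverse gives the energy solution, and the lemma follows.
\end{proof}

\subsection{Two consequences of interior estimates}

On each cube $2Q$, the operator $L$ is a constant multiple of a uniformly elliptic one. Solutions of $Lu=-\Div(wH)$ therefore satisfy the Caccioppoli and reverse H\"older inequalities
\begin{equation}\label{eqn:interior}
|\delta\nabla u|_Q\lesssim|u|_{2Q}+|\delta H|_{2Q},\qquad
|\nabla u|_Q\lesssim\fint_{2Q}|\nabla u|+|H|_{2Q}.
\end{equation}
Both are valid for systems; see, for example, \cite{Bar16a}.

\begin{lem}\label{lem:sharp:norm}
Suppose that $\|u\|_{s,p}\lesssim\|(\delta H)^\sharp\|_{s,p}$ whenever $H$ is a test field and $u$ is the energy solution. Then $(s,1/p)\in\Reg(L)$.
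\end{lem}

\begin{proof}
By the Caccioppoli inequality, $\|\delta\nabla u\|_{s,p}\lesssim\|(\delta H)^\sharp\|_{s,p}$. Let $G$ and $v$ be as in~\eqref{eqn:duality}, and choose $\delta H$ to be a finite sum $\sum_Qh_Q\1_Q\nabla v/|\nabla v|$ with $h_Q\geq0$. Optimizing in the numbers~$h_Q$, we find that
\begin{equation*}
\sum_Q\biggl(\fint_Q|\delta\nabla v|\biggr)^{p'}\ell(Q)^{d-p'(1-s)}\lesssim\|\delta G\|_{1-s,p'}^{p'}.
\end{equation*}
The reverse H\"older inequality for $v$ now shows that $(1-s,1/p')\in\Reg(L^*)$. We conclude by Lemma~\ref{lem:region}(a).
\end{proof}

Let $L$ be scalar and symmetric, and let $F=\sum_QF_Q\1_Q$ be a nonzero finite sum with $F_Q\geq0$. The \emph{potential} of $F$ is the energy solution $V$ of $LV=\delta^{-2}wF$.

\begin{lem}\label{lem:potential}
The potential $V$ is a supersolution, is locally bounded below by positive constants, and satisfies $V\gtrsim F$. If $(s,1/p)\in\Reg(L)$, then $\|V^\sharp\|_{s,p}\lesssim\|F\|_{s,p}$.
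\end{lem}

\begin{proof}
Testing with the negative part of $V$ shows that $V\geq0$. By the maximum principle $V\geq F_Qv$ in $2Q$, where $v\in W^{1,2}_0(2Q)$ solves $Lv=\delta^{-2}w\1_Q$. The lower bound for the Green function \cite{LitSW63} gives $v\gtrsim1$ on~$Q$. Positivity elsewhere follows from the weak Harnack inequality. Finally, local boundedness gives $\esssup_QV\lesssim|V|_{2Q}+\sup_{2Q}F$, and we apply Lemma~\ref{lem:region}(b).
\end{proof}

\section{Weighted estimates}\label{sec:weighted}

In this section $L$ and $L_0$ satisfy~\eqref{eqn:k}. We fix $\gamma\geq2$ and $\tau>0$ such that
\begin{equation}\label{eqn:exponents}
\frac{\tau}{\tau+1}<(1-k^2)\frac{\gamma-1}{\gamma},
\qquad\text{and}\qquad m=1\ \text{ or }\ (\gamma-1)k^2<1.
\end{equation}

\subsection{A pointwise inequality}

\begin{lem}\label{lem:Picone}
There is a $c=c(k,\gamma,\tau)>0$ with the following property. Let $X,Y\in\R^{n\times m}$ satisfy $|X-Y|\leq k|X+Y|$, let $\theta\in\R^m$ be a unit vector, and let $z\in\R^n$. Then
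\begin{equation}\label{eqn:Picone}
X\cdot Y+(\gamma-2)\,X\theta\cdot Y\theta-\tau(X+Y)\theta\cdot z+\frac{\tau(\tau+1)}{\gamma}|z|^2\geq c\,(|X|^2+|z|^2).
\end{equation}
\end{lem}

\begin{proof}
Put $S=(X+Y)/2$ and $T=(X-Y)/2$, so that $|T\theta|\leq|T|\leq k|S|$. The first two terms in~\eqref{eqn:Picone} add up to
\begin{multline*}
|S|^2-|T|^2+(\gamma-2)(|S\theta|^2-|T\theta|^2)
\\\geq(\gamma-1)(1-k^2)|S\theta|^2+\bigl(1-(\gamma-1)k^2\bigr)(|S|^2-|S\theta|^2).
\end{multline*}
The last term vanishes if $m=1$, and has a positive coefficient otherwise. The first condition in~\eqref{eqn:exponents} says precisely that the form
\begin{equation*}
(\gamma-1)(1-k^2)|S\theta|^2-2\tau\,S\theta\cdot z+\frac{\tau(\tau+1)}\gamma|z|^2
\end{equation*}
is positive definite in $(S\theta,z)$. Thus the left-hand side of~\eqref{eqn:Picone} is at least $c(|S|^2+|z|^2)$, and $|X|\leq2|S|$.
\end{proof}

\subsection{Supersolutions as weights}

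\begin{prp}\label{prp:weighted}
Let $D\in W^{1,2}_{loc}(\Omega)$ be locally bounded below by positive constants, and suppose that $L_0D\geq0$. Let $H$ be a test field and let $u$ be the energy solution of $Lu=-\Div(wH)$. Then
\begin{equation}\label{eqn:weighted}
\int_\Omega|u|^\gamma D^{-\tau}\,d\kappa\leq C\int_\Omega|\delta H|^\gamma D^{-\tau}\,d\kappa,
\end{equation}
where $C$ does not depend on $D$ or~$H$.
\end{prp}

\begin{proof}
The functions $\min(D,1/\varepsilon)+\varepsilon$ are also supersolutions. By Fatou's lemma on the left of~\eqref{eqn:weighted} and dominated convergence on the right, we may assume that $D$ and $1/D$ are bounded.

Let $Z=A_0^{1/2}\nabla D/D$. If $v\in C^\infty_0(\Omega)$ is scalar, then testing $L_0D\geq0$ with $v^2/D$ and with $v^2D^{-\tau-1}$ gives
\begin{equation}\label{eqn:super}
\int_\Omega v^2|Z|^2\leq4\int_\Omega A_0\nabla v\cdot\nabla v,
\qquad
\int_\Omega A_0\nabla D\cdot\nabla(v^2D^{-\tau-1})\geq0.
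\end{equation}
By density the first inequality holds for all $v\in\W$. Hence so does the second, and multiplication by any power of $D$ preserves~$\W$.

For $N>0$ define
\begin{equation*}
u_N=\min(|u|,N),\qquad v_N=u_N^{(\gamma-2)/2}|u|,\qquad\varphi=u_N^{\gamma-2}D^{-\tau}u.
\end{equation*}
Then $v_N$ and $\varphi$ lie in~$\W$. Let
\begin{equation*}
P=A\nabla u\cdot\nabla\varphi-\frac\tau\gamma A_0\nabla D\cdot\nabla(v_N^2D^{-\tau-1}).
\end{equation*}
By the equation for $u$ and~\eqref{eqn:super},
\begin{equation}\label{eqn:P}
\int_\Omega P\leq\int_\Omega wH\cdot\nabla\varphi.
\end{equation}

Put $X=A_0^{1/2}\nabla u$, $Y=A_0^{-1/2}A\nabla u$, $\theta=u/|u|$ and $z=|u|Z$. Condition~\eqref{eqn:k} gives $|X-Y|\leq k|X+Y|$. Where $0<|u|<N$ we compute
\begin{align*}
A\nabla u\cdot\nabla\varphi&=|u|^{\gamma-2}D^{-\tau}\bigl(X\cdot Y+(\gamma-2)X\theta\cdot Y\theta-\tau\,Y\theta\cdot z\bigr),\\
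A_0\nabla D\cdot\nabla(v_N^2D^{-\tau-1})&=|u|^{\gamma-2}D^{-\tau}\bigl(\gamma\,X\theta\cdot z-(\tau+1)|z|^2\bigr).
\end{align*}
On this set, therefore, $P$ is $|u|^{\gamma-2}D^{-\tau}$ times the left-hand side of~\eqref{eqn:Picone}. Almost everywhere on $\{u=0\}$ all terms vanish. Almost everywhere on $\{|u|\geq N\}$ we have
\begin{equation*}
P=N^{\gamma-2}D^{-\tau}\Bigl(X\cdot Y-\tau\,Y\theta\cdot z-\frac{2\tau}\gamma X\theta\cdot z+\frac{\tau(\tau+1)}\gamma|z|^2\Bigr).
\end{equation*}
The last factor is at least $c|X|^2-C|z|^2$, because $X\cdot Y\gtrsim|X|^2+|Y|^2$. Also, almost everywhere in~$\Omega$,
\begin{equation*}
w^{1/2}|\nabla\varphi|\lesssim u_N^{\gamma-2}D^{-\tau}(|X|+|z|).
\end{equation*}
The integral
\begin{equation*}
I_N=\int_\Omega u_N^{\gamma-2}D^{-\tau}(|X|^2+|z|^2)
\end{equation*}
is finite by~\eqref{eqn:super}. From~\eqref{eqn:P}, Lemma~\ref{lem:Picone} and Young's inequality we obtain
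\begin{equation}\label{eqn:IN}
I_N\lesssim\int_\Omega u_N^{\gamma-2}|\delta H|^2D^{-\tau}\,d\kappa+\int_{\{|u|\geq N\}}|u|^\gamma|Z|^2D^{-\tau}.
\end{equation}
On the other hand, the Hardy inequality~\eqref{eqn:Hardy} for $v_ND^{-\tau/2}$ gives
\begin{equation}\label{eqn:IN:below}
\int_\Omega u_N^\gamma D^{-\tau}\,d\kappa\leq\int_\Omega v_N^2D^{-\tau}\,d\kappa\lesssim I_N.
\end{equation}
By~\eqref{eqn:IN:below} and Young's inequality, \eqref{eqn:IN} improves to
\begin{equation}\label{eqn:IN:final}
I_N\lesssim\int_\Omega|\delta H|^\gamma D^{-\tau}\,d\kappa+\int_{\{|u|\geq N\}}|u|^\gamma|Z|^2D^{-\tau}.
\end{equation}
None of the constants depends on $D$ or~$N$.

It remains to remove the last term. Apply~\eqref{eqn:IN:final} first to the constant supersolution~$1$, for which that term is zero. This shows that $\int w|\nabla v_N|^2$ is bounded in~$N$. Returning to the given~$D$, we deduce from~\eqref{eqn:super} and monotone convergence that $\int|u|^\gamma|Z|^2<\infty$. Hence the last term in~\eqref{eqn:IN:final} tends to zero as $N\to\infty$, and~\eqref{eqn:weighted} follows from~\eqref{eqn:IN:below}.
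\end{proof}

\section{\texorpdfstring{Well posedness for $L_0$ implies well posedness for $L$}{Well posedness for L0 implies well posedness for L}}\label{sec:proofs}

\subsection{Choosing the supersolution}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
By Lemma~\ref{lem:region}(c), it suffices to show that $(s,1/p)\in\Reg(L)$.

Suppose first that $a\leq1/2$. Let $\gamma=1/a$ and $\tau=(b-a)/a$. The first condition in~\eqref{eqn:exponents} becomes $(b-a)/b<(1-k^2)(1-a)$, which is equivalent to~\eqref{eqn:cross}. If $m>1$, then $b\geq1/2$, and~\eqref{eqn:cross} gives $\gamma-1=(1-a)/a<k^{-2}$. Thus Proposition~\ref{prp:weighted} is available. Formula~\eqref{eqn:sp} reads
\begin{equation}\label{eqn:algebra}
\gamma s=1+\tau s_0,\qquad\frac\gamma p=1+\frac\tau{p_0}.
\end{equation}

Let $H$ be a test field with $\|(\delta H)^\sharp\|_{s,p}=1$, and let $u$ be the energy solution. Let $h_Q$ be the value of $(\delta H)^\sharp$ on~$Q$, and define $\mu_Q$ and $F_Q\geq0$ by
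\begin{equation*}
\mu_Q=h_Q^p\,\ell(Q)^{d-ps}=F_Q^{p_0}\,\ell(Q)^{d-p_0s_0}.
\end{equation*}
Then $\sum_Q\mu_Q=1$, and the finite sum $F=\sum_QF_Q\1_Q$ has $\|F\|_{s_0,p_0}=1$. By~\eqref{eqn:algebra},
\begin{equation*}
h_Q^\gamma\,\ell(Q)^{d-1}=\mu_QF_Q^\tau.
\end{equation*}
Let $V$ be the potential of $F$ for the operator~$L_0$. By Lemma~\ref{lem:potential}, $V\gtrsim F$ and $\|V^\sharp\|_{s_0,p_0}\lesssim1$. Put $\nu_Q=\int_Q|u|^\gamma V^{-\tau}\,d\kappa$. Proposition~\ref{prp:weighted} with $D=V$ gives
\begin{equation*}
\sum_Q\nu_Q\lesssim\sum_{Q:\,h_Q>0}h_Q^\gamma F_Q^{-\tau}\ell(Q)^{d-1}=1.
\end{equation*}

Let $V_Q=\esssup_QV$. Since $\gamma\geq2$, we have $|u|_Q^\gamma\,\ell(Q)^{d-1}\lesssim\nu_QV_Q^\tau$. By~\eqref{eqn:algebra}, this is the same as
\begin{equation*}
|u|_Q^p\,\ell(Q)^{d-ps}\lesssim\nu_Q^{p/\gamma}\bigl(V_Q^{p_0}\ell(Q)^{d-p_0s_0}\bigr)^{1-p/\gamma}.
\end{equation*}
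Summing and using H\"older's inequality, we obtain $\|u\|_{s,p}\lesssim1$. By Lemma~\ref{lem:sharp:norm}, $(s,1/p)\in\Reg(L)$.

If $a>1/2$, then $m=1$. The pair $(1-b,1-a)$ also satisfies~\eqref{eqn:cross}, and $1-b<1/2$. Since $L_0$ is symmetric, $(1-s_0,1/p_0')\in\Reg(L_0)$. The first case, applied to~$L^*$, shows that $(1-s,1/p')\in\Reg(L^*)$. Lemma~\ref{lem:region}(a) completes the proof.
\end{proof}

\subsection{Model operators and boundary regularity}

\begin{lem}\label{lem:model}
If $L_0$ is a model operator, then $\Reg(L_0)=(0,1)^2$.
\end{lem}

\begin{proof}
Let $p\geq2$ and $1/p<s<1$. Take $L=L_0$, $\gamma=p$ and $\tau=ps-1$. Condition~\eqref{eqn:k} holds for every $k>0$, and~\eqref{eqn:exponents} holds if $k$ is small. Proposition~\ref{prp:weighted} with $D\approx\delta$ gives
\begin{equation*}
\|u\|_{s,p}^p\lesssim\int_\Omega|u|^p\delta^{1-ps}\,d\kappa\lesssim\int_\Omega|\delta H|^p\delta^{1-ps}\,d\kappa\lesssim\|(\delta H)^\sharp\|_{s,p}^p.
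\end{equation*}
So $(s,1/p)\in\Reg(L_0)$ by Lemma~\ref{lem:sharp:norm}. The closure of $\Reg(L_0)$ therefore contains $(0,0)$ and $(1,0)$. By duality it also contains $(1,1)$ and $(0,1)$, and we conclude by convexity.
\end{proof}

The upper bound in~\eqref{eqn:lens} may be written as $s<s_p$, where we define
\begin{equation*}
s_p=\frac1{1+(p-1)k^2},\qquad d_p=(pks_p)^2.
\end{equation*}
The map $p\mapsto d_p$ is a bijection from $(1,\infty)$ onto $(k^2,k^{-2})$. Since $1-k\sqrt{d_p}=(1-k^2)s_p$, we have
\begin{equation}\label{eqn:tangent}
\alpha(d_p,k)+\frac{d_p}p=s_p^2(1-k^2+pk^2)=s_p.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lens}]
Consider the numbers $s$ and $1/p$, together with $1/2$ if $m>1$. Our hypotheses say that their images under $t\mapsto t/(1-t)$ have pairwise ratios less than~$k^{-2}$. These numbers therefore lie in an open interval $(a,b)$ that satisfies~\eqref{eqn:cross}. The first assertion now follows from Theorem~\ref{thm:transfer} and Lemma~\ref{lem:model}.

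For the second assertion, choose $p$ with $d_p=d$ and take $s$ slightly less than~$s_p$, so that $(s,1/p)\in\Reg(L)$. By~\eqref{eqn:tangent}, it suffices to prove~\eqref{eqn:DGN} with $\alpha=s-d/p$.

Let $\xi$, $r$ and $u$ be as in~\eqref{eqn:DGN}, and let $M$ be the supremum that appears there. Let $\eta\in C^\infty_0(B(\xi,r/3))$ equal $1$ on $B(\xi,r/4)$, with $|\nabla\eta|\lesssim1/r$. By~\eqref{eqn:count}, $w$ is integrable in $B(\xi,r)\cap\Omega$. Thus $\eta u$ has finite energy and zero trace, and so $\eta u\in\W$ by Lemma~\ref{lem:Hardy}. It solves~\eqref{eqn:energy} with
\begin{equation*}
H=w^{-1}uA\nabla\eta,\qquad F=-\delta^2w^{-1}A\nabla u\cdot\nabla\eta.
\end{equation*}
These functions vanish outside $B(\xi,r/3)$. The interior Caccioppoli inequality gives $|\delta H|_Q+|F|_Q\lesssim M\ell(Q)/r$. By Lemma~\ref{lem:region}(b) and~\eqref{eqn:count},
\begin{equation*}
\|\eta u\|_{s,p}\lesssim\frac Mr\biggl(\sum_{Q\cap B(\xi,r)\neq\emptyset}\ell(Q)^{d+p(1-s)}\biggr)^{1/p}\lesssim Mr^{d/p-s}.
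\end{equation*}
In particular, $|\eta u|_Q\lesssim M(\ell(Q)/r)^{s-d/p}$ for every~$Q$. Local boundedness of solutions now yields~\eqref{eqn:DGN}. The same argument applies to~$L^*$.
\end{proof}

\subsection{Elliptic measure}

The elliptic measure $\omega^x$ of $L$ is the Radon measure on $\partial\Omega$ such that $x\mapsto\int\psi\,d\omega^x$ is the finite energy solution with boundary values~$\psi$, for every Lipschitz $\psi$ with compact support in~$\R^n$. By Lemma~\ref{lem:Hardy}, this solution is $\psi+v$, where $v$ is the energy solution with $H=-w^{-1}A\nabla\psi$.

\begin{proof}[Proof of Corollary~\ref{cor:dimension}]
By \cite[Theorem~1.12]{BarMP26b}, the problem~\eqref{eqn:problem} for $L_0$ is well posed in an open convex polygon that contains $(1/2,1/2)$ and has $(0,1/q)$ as a vertex. By Lemma~\ref{lem:compatible}, $(0,1/q)$ lies in the closure of $\Reg(L_0)$. For a model operator the same is true with $q=1$, by Lemma~\ref{lem:model}.

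If the ratio $a/b\in(k^2,1)$ is fixed, then~\eqref{eqn:cross} holds for all small~$b$. Take $a/b$ close to $k^2$ and $(s_0,1/p_0)$ close to $(0,1/q)$. Theorem~\ref{thm:transfer} then gives points $(s,1/p)\in\Reg(L)$ with
\begin{equation*}
sp=\frac{a+(b-a)s_0}{a+(b-a)/p_0}\quad\text{arbitrarily close to}\quad\frac{qk^2}{1+(q-1)k^2}.
\end{equation*}
It is therefore enough to show that $\omega^x(S)=0$ if $(s,1/p)\in\Reg(L)$ and $S\subset\partial\Omega$ is compact with dimension less than $d-sp$.

Cover $S$ by finitely many balls $B(\xi_i,r_i)$ with $\xi_i\in S$ and $\sum_ir_i^{d-sp}<\varepsilon$. Let $\psi(y)=\max_i(2-|y-\xi_i|/r_i)_+$. Then $\psi\geq\1_S$, and by~\eqref{eqn:count},
\begin{equation*}
\|\delta\nabla\psi\|_{s,p}^p\lesssim\sum_ir_i^{-p}\sum_{Q\cap B(\xi_i,2r_i)\neq\emptyset}\ell(Q)^{d+p(1-s)}\lesssim\varepsilon.
\end{equation*}
If $\varepsilon$ is small, then $\psi=0$ in $B(x,\delta(x)/2)$, and $Lv=0$ there. By local boundedness and Lemma~\ref{lem:region}(b),
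\begin{equation*}
\omega^x(S)\leq v(x)\leq C_x\|v\|_{s,p}\leq C_x'\varepsilon^{1/p}.
\end{equation*}
We conclude by letting $\varepsilon\to0$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

Our examples have a single singular boundary point. The dimension $d$ is chosen according to~$p$, and in general it is not an integer.

\begin{prp}\label{prp:example}
Let $0<k<1$, $k^2<d<k^{-2}$, $\alpha>\alpha(d,k)$ and $n>d+2$. There exist an unbounded $d$-Ahlfors regular set $\Gamma\subset\R^{n-1}\times\{0\}$ containing~$0$, a model operator $L_0$ in $\Omega=\R^n\setminus\Gamma$, a symmetric scalar operator $L$ satisfying~\eqref{eqn:K}, and a potential $V$ for~$L$, such that for some $c>0$,
\begin{equation}\label{eqn:lower}
V(x)\geq c|x|^\alpha\qquad\text{whenever }x=(x',x_n),\quad|x'|<cx_n,\quad|x|<c.
\end{equation}
\end{prp}

We first write down the operators in a straight tube, and then place the tube in a cone with vertex at the origin.

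\subsection{An explicit solution in a tube}\label{sec:tube}

We use coordinates $Y=(y,\rho)\in\R^{n-1}\times\R$. Let
\begin{equation*}
\mathbf b=\sqrt d\,e_1-e_n,\qquad\mathbf t=\sqrt d\,e_1+e_n,\qquad z=(y_1-\sqrt d\,\rho,\,y_2,\dots,y_{n-1}).
\end{equation*}
Then $\mathbf t\cdot\nabla z_j=0$ for all~$j$, and $\mathbf b\cdot Y=(d-1)\rho+\sqrt d\,z_1$. Let $B$ be the matrix that acts as
\begin{equation*}
\frac1{1-k^2}\begin{pmatrix}1+k^2&2k\\2k&1+k^2\end{pmatrix}
\end{equation*}
on the span of $e_1$ and $e_n$, and as the identity on its orthogonal complement. The displayed block has eigenvalues $K$ and $1/K$. A direct computation gives
\begin{equation}\label{eqn:beta}
B\mathbf b\cdot\mathbf b=B^{-1}\mathbf t\cdot\mathbf t=\frac{(1+k^2)(d+1)-4k\sqrt d}{1-k^2}=2\alpha(d,k)+d-1=:\beta>0.
\end{equation}

The two coefficient matrices in the tube will be $e^{\mathbf b\cdot Y}I$ and $e^{\mathbf b\cdot Y}B$. The function $e^\rho$ is a solution for the first, because $e^{\mathbf b\cdot Y}\nabla e^\rho=e^{\sqrt d\,y_1}e_n$ is divergence free. For the second, define $\lambda>1$ and $\varepsilon>0$ by
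\begin{equation*}
\lambda\beta=2\alpha+d-1,\qquad(\lambda^2-1)\frac\beta4=\varepsilon^2(B\nabla z_1\cdot\nabla z_1+n-2),
\end{equation*}
and let
\begin{equation*}
U=\exp\bigl(\tfrac12(\lambda B^{-1}\mathbf t-\mathbf b)\cdot Y\bigr)\,\Pi,\qquad\Pi=\prod_{j=1}^{n-1}\cos(\varepsilon z_j).
\end{equation*}
By~\eqref{eqn:beta}, $\Div(e^{\mathbf b\cdot Y}B\nabla U)$ is a positive function times
\begin{equation*}
(\lambda^2-1)\frac\beta4\,\Pi+\lambda\,\mathbf t\cdot\nabla\Pi+\Div(B\nabla\Pi).
\end{equation*}
This is zero, because $\mathbf t\cdot\nabla\Pi=0$ and $B\nabla z_i\cdot\nabla z_j=0$ for $i\neq j$.

Thus $U$ is a positive solution in the tube $\mathcal T=\{\max_j|z_j|<\pi/(2\varepsilon)\}$ and vanishes on~$\partial\mathcal T$. In $\mathcal T$ the vector $Y-\rho\mathbf t$ is bounded. Since $\mathbf b\cdot\mathbf t=d-1$, it follows that
\begin{equation}\label{eqn:U}
U\approx e^{\alpha\rho}\,\Pi,\qquad|\nabla U|\lesssim e^{\alpha\rho},\qquad e^{\mathbf b\cdot Y}\approx e^{(d-1)\rho}\qquad\text{in }\mathcal T.
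\end{equation}

\subsection{Placing the tube in a domain}

\begin{proof}[Proof of Proposition~\ref{prp:example}]
Let $\Gamma\subset\R^{n-1}\times\{0\}$ be any closed unbounded $d$-Ahlfors regular set containing~$0$, such as the union of the dilates of a self-similar Cantor set. Following \cite{DavEM21}, let
\begin{equation}\label{eqn:magic}
\mathcal N(x)=\int_\Gamma|x-\xi|^{2-n}\,d\sigma(\xi),\qquad D=\mathcal N^{1/(d+2-n)},\qquad A_*=D^{d+1-n}I.
\end{equation}
By Ahlfors regularity $D\approx\delta$. The field $A_*\nabla D=\nabla\mathcal N/(d+2-n)$ is divergence free in~$\Omega$, so $A_*$ defines a model operator. We will modify $A_*$ in a cone in such a way that $D$ remains a solution.

\emph{Step 1: coordinates.} If $|x'|\leq x_n$, then $\delta(x)\approx|x|$ and $|\nabla^jD(x)|\leq C_j|x|^{1-j}$. Moreover,
\begin{equation*}
-\partial_n\mathcal N(x)=(n-2)\,x_n\int_\Gamma|x-\xi|^{-n}\,d\sigma(\xi)\approx|x|^{d+1-n},
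\end{equation*}
and so $\partial_nD\approx1$. Hence $x\cdot\nabla D\approx|x|$ in a narrower cone $\mathcal C=\{|x'|<c_0x_n\}$.

Let $\mathcal B\subset\R^{n-1}$ be an open ball centered at $0$ that contains the closed cross section of~$\mathcal T$. For a suitable constant $C_0$, the map
\begin{equation*}
\Phi(x)=(z,\rho)=\bigl(C_0x'/x_n,\,\log D(x)\bigr)
\end{equation*}
is a diffeomorphism of $\mathcal C$ onto $3\mathcal B\times\R$. Its derivatives of order $j$ are $O(|x|^{-j})$, and the inverse of its Jacobian matrix $\Phi'$ is $O(|x|)$.

Under $\Phi$, a coefficient matrix $A$ becomes $\Phi'A\Phi'^T/|\det\Phi'|$, and a flux $J$ becomes $\Phi'J/|\det\Phi'|$. Solutions, divergence free fields and the inequalities~\eqref{eqn:K} are preserved. Condition~\eqref{eqn:elliptic} becomes ellipticity with respect to the weight $e^{(d-1)\rho}$. The flux $A_*\nabla D$ becomes a divergence free field $(h_*,g_*)$, with values in $\R^{n-1}\times\R$, such that $g_*\approx e^{d\rho}$. This field and its first derivatives are $O(e^{d\rho})$.

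\emph{Step 2: gluing the fluxes.} For $\eta>0$, the divergence free field $\eta e^{\mathbf b\cdot Y}\nabla e^\rho$ of Section~\ref{sec:tube} is given in the coordinates $(z,\rho)$ by
\begin{equation*}
(h_1,g_1)=\eta\,e^{d\rho+\sqrt d\,z_1}(-\sqrt d\,e_1,\,1).
\end{equation*}
Fix $\eta$ so small that $g_1\leq g_*$ in $3\mathcal B\times\R$. Let $\mathcal A=2\mathcal B\setminus\overline{\mathcal B}$; this annulus is connected because $n\geq3$. Choose $\chi\in C^\infty_0(2\mathcal B)$ with $0\leq\chi\leq1$ and $\chi=1$ on~$\mathcal B$, and choose a nonnegative $\phi\in C^\infty_0(\mathcal A)$ with integral~$1$. Define
\begin{equation*}
h=\chi h_1+(1-\chi)h_*,\qquad g=\chi g_1+(1-\chi)g_*+\phi\int_{2\mathcal B}\chi\,(g_*-g_1)\,dz.
\end{equation*}
Then $g\approx e^{d\rho}$, and $\int(g-g_*)\,dz=0$ for every~$\rho$. Consequently the function $\Div(h,g)=\Div(h-h_*,g-g_*)$ has integral zero in $z$ for every~$\rho$. It is $O(e^{d\rho})$ and vanishes for $z\notin\mathcal A$.

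Bogovski\u\i's theorem \cite{Bog79} gives a bounded linear right inverse of the divergence, from functions in $L^n(\mathcal A)$ with mean zero to fields in $W^{1,n}_0(\mathcal A)$. Such fields are bounded, because $\mathcal A\subset\R^{n-1}$. Applying this for each~$\rho$, we obtain $\widetilde h=O(e^{d\rho})$, vanishing for $z\notin\mathcal A$, with $\Div_z\widetilde h=\Div(h,g)$. The field
\begin{equation*}
J=(h-\widetilde h,\,g)
\end{equation*}
is divergence free and satisfies $|J|\approx g$. It equals $(h_1,g_1)$ for $z\in\mathcal B$ and $(h_*,g_*)$ for $z\notin2\mathcal B$.

\emph{Step 3: the operators.} Where $z\in\mathcal B$, let $A_0$ and $A$ be the matrices given in the coordinates $Y$ by $\eta e^{\mathbf b\cdot Y}I$ and $\eta e^{\mathbf b\cdot Y}B$. Where $z\in\mathcal A$, let both be given in the coordinates $(z,\rho)$ by
\begin{equation*}
e^{-\rho}\Bigl(\frac{J\otimes J}g+g\,(I-e_n\otimes e_n)\Bigr).
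\end{equation*}
This symmetric matrix has eigenvalues comparable to $e^{(d-1)\rho}$ and maps $\nabla e^\rho$ to~$J$. In the rest of $\Omega$ let $A=A_0=A_*$.

Then~\eqref{eqn:elliptic} and~\eqref{eqn:K} hold, and $A_0\nabla D$ is divergence free in~$\Omega$. Thus $L_0$ is a model operator. We now regard $\mathcal T$ as a subset of~$\mathcal C$, and we have $LU=0$ in~$\mathcal T$.

\emph{Step 4: comparison.} Let $\widetilde U$ be $U\1_{\mathcal T}$ times a smooth function of $\rho$ with values in $[0,1]$, equal to $1$ for $\rho\leq0$ and to $0$ for $\rho\geq1$. Since $2\alpha+d-1>0$, the bounds~\eqref{eqn:U} show that $\widetilde U\in\W$.

Let $V$ be the potential for $L$ of $F=C_1\sum\1_Q$, where the sum is over the finitely many cubes that meet $\mathcal T\cap\{0\leq\rho\leq1\}$. By Lemma~\ref{lem:potential}, $V\geq U$ in that set if $C_1$ is large. Then $\varphi=(\widetilde U-V)_+$ lies in $\W$ and vanishes outside $\mathcal T\cap\{\rho<0\}$. As $\mathcal T$ is a convex cone, $\varphi$ is a limit in $\W$ of functions in $C^\infty_0(\mathcal T)$. Therefore
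\begin{equation*}
\int_\Omega A\nabla\varphi\cdot\nabla\varphi=\int_{\mathcal T}A\nabla U\cdot\nabla\varphi-\int_\Omega A\nabla V\cdot\nabla\varphi=-\int_\Omega F\varphi\,d\kappa\leq0.
\end{equation*}
Hence $\varphi=0$. So $V\geq U$ in $\mathcal T\cap\{\rho<0\}$, and~\eqref{eqn:lower} follows from~\eqref{eqn:U}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For~(ii), apply Proposition~\ref{prp:example} with an exponent strictly between $\alpha(d,k)$ and~$\alpha$. Near the origin, $V$ is a solution with finite energy and zero trace. By~\eqref{eqn:lower} it violates~\eqref{eqn:DGN}.

For~(i), note that the reflection $(s,1/p)\mapsto(1-s,1/p')$ inverts the quotient in~\eqref{eqn:lens}, and preserves $\Reg(L)$ when $L$ is symmetric. We may thus assume that $s>s_p$. Take $d=d_p$ and $\alpha=s-d/p$. By~\eqref{eqn:tangent}, $\alpha>\alpha(d,k)$, so Proposition~\ref{prp:example} applies. By~\eqref{eqn:lower} there are infinitely many cubes $Q$ with
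\begin{equation*}
|V|_Q^p\,\ell(Q)^{d-ps}\gtrsim\ell(Q)^{p\alpha+d-ps}=1.
\end{equation*}
Thus $\|V\|_{s,p}=\infty$, and $(s,1/p)\notin\Reg(L)$ by Lemma~\ref{lem:potential}.

Finally, suppose that the quotient in~\eqref{eqn:cross} exceeds $k^{-2}$. Then the points of $(a,b)^2$ near $(b,a)$ lie outside the closure of the region~\eqref{eqn:lens}. By Lemma~\ref{lem:model} and part~(i), the conclusion of Theorem~\ref{thm:transfer} fails for this choice of $a$ and~$b$.
\end{proof}

\begin{rmk}
If $d\geq2$ is an integer, the same construction may be carried out in the half-space $\R^{d+1}_+$, starting from $D=x_n$ and $A_*=I$. For integers $2\leq d<k^{-2}$, the exponent $\alpha(d,k)$ is therefore optimal even among pairs of uniformly elliptic operators in a half-space.
\end{rmk}

\end{document}
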